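\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ms}{\mathsf}
\newcommand{\mb}{\mathbf}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Ups}{\Upsilon}
\newcommand{\ups}{\upsilon}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lt}{\widetilde L}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\res}{res}

\begin{document}

\begin{center}
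{\LARGE\bf String solutions and sharp form factor\\[1mm] asymptotics in the XXZ chain}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
I determine the large-volume behaviour of the form factors of $\sigma^z$ and $\sigma^\pm$ between the ground state of the massless XXZ chain in a magnetic field and excited states made of particles, holes and bound states. The excited states are constructed rather than assumed. No spacing hypothesis is needed on the string centres, except for complementary strings at roots of unity. The amplitude is explicit and involves no auxiliary integration. The correction of order $\ln L/L$ is computed and does not vanish in general. It is a shift of order $1/L$ of the exponent, and once this shift is included the remainder is $O(1/L)$.
\end{abstract}

\section*{Introduction}

In a massless spin chain of length $L$, the matrix elements of local operators decay as non-integer powers of $L$. These powers and their amplitudes are the input of the form factor approach to correlation functions. For the XXZ chain, the norm formula \cite{Korepin82}, the scalar product formula \cite{Slavnov89} and the solution of the inverse problem \cite{KMT} express the form factors as determinants whose size grows with $L$. The asymptotic analysis of such determinants was begun by Slavnov for the Bose gas \cite{Slavnov90}. It was carried out for the particle-hole states of the XXZ chain in \cite{KKMST09,KKMST11}.

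Bound states are harder to treat. They correspond to strings of complex Bethe roots \cite{TS,Korepin79}, and the exponentially small deviations of these strings make the entries of the determinants diverge. Formal reductions to the string centres were given in \cite{KK,CHM}. Complex roots were studied in the massive regime in \cite{DGKS}, and for the isotropic chain at zero field in \cite{KitKul}. For the massless regime in a field, the strongest result known to me is the theorem of Kozlowski \cite{K17}, on which the works \cite{K18b,K21,K19} on dynamical correlations rest. It leaves three points open.

First, the theorem is conditional. The description of the string solutions and the a priori properties of their counting function are taken from a companion paper which, to my knowledge, has not appeared. Moreover, the string centres must keep away from one another, from the real roots and from the origin. Parity-invariant states can violate this. Second, the answer is an integral over an auxiliary variable $\varrho$. The power of $L$ depends on $\varrho$ and the remainder sits under the integral, so the remainder is not controlled by the leading term. Third, it is not decided whether the remainder $O(\ln L/L)$ is sharp.

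\medskip
This paper settles the three points. I construct the string solutions for all $0<\zeta<\pi$ and prove the formula for their norm. I then obtain the form factors with an explicit amplitude, the exact coefficient of $\ln L/L$, and a remainder $O(1/L)$. On the way I prove that the densities of the string centres never vanish, a property which \cite{K17} records as a conjecture for $\zeta>\pi/2$.

The main new step is to write the Bethe equations as equations for orthogonal polynomials, in which colliding strings cause no singularity. This combines the Wronskian form of the Bethe equations \cite{PS} with the classical continued fraction coordinates \cite{Moser}. Several other tools are borrowed. Writing the scalar product through the eigenvalue of the transfer matrix is in the spirit of \cite{DGK13,BS}. The identity of the appendix is a trigonometric variant of one by Kostov and Matsuo \cite{KM}. The contour representation of the determinant comes from \cite{KKMST09,KKMST11}. The deformation by $\varrho$ is that of \cite{K17}; here it only serves to apply the maximum principle.

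Section~1 states the results. Sections~2 and~3 treat the special functions and the counting functions. Section~4 constructs the string solutions. Section~5 gives a determinant representation of the form factors and the explicit amplitude. Sections~6 and~7 analyse the constituents of this representation and complete the proof. An algebraic identity is proved in the appendix.

\section{The model and main results}

\subsection{The model}

Consider the periodic chain of even length $L$,
\[
H=\sum_{a=1}^L\big\{\sigma^x_a\sigma^x_{a+1}+\sigma^y_a\sigma^y_{a+1}+\cos\zeta\,\sigma^z_a\sigma^z_{a+1}\big\}-\frac h2\sum_{a=1}^L\sigma^z_a ,\qquad 0<\zeta<\pi .
\]
Let $|\La\rangle$ be the normalised ground state of the sector with $N$ down spins. For $0<h<8\cos^2(\zeta/2)$, the overall ground state is of this form, and $N/L$ tends to a point of $(0,1/2)$ \cite{YY}. All estimates below are uniform for $N/L$ in a compact subset of $(0,1/2)$.

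Put $\eta=\ii\zeta$. I use the monodromy matrix with inhomogeneities $\xi_k$,
\[
\begin{pmatrix}A&B\\C&D\end{pmatrix}(\la)=\ms L_L\cdots\ms L_1,\qquad
\ms L_k=\begin{pmatrix}\sinh(\la-\xi_k+\eta\sigma_k^z/2)&\sinh\eta\;\sigma_k^-\\ \sinh\eta\;\sigma_k^+&\sinh(\la-\xi_k-\eta\sigma_k^z/2)\end{pmatrix}.
\]
The chain $H$ corresponds to $\xi=0$. Let $\vp(\la)=\prod_k\sinh(\la-\xi_k)$ and $\vp_\pm(\la)=\vp(\la\pm\eta/2)$. A set $\Ups$ of $M$ roots is a \emph{solution} if $Q(\la)=\prod_{\mu\in\Ups}\sinh(\la-\mu)$ satisfies
\begin{equation}\label{TQ}
\tau(\la)Q(\la)=\vp_+(\la)Q(\la-\eta)+\vp_-(\la)Q(\la+\eta)
\end{equation}
with $\tau$ entire. It is \emph{regular} if $\mu-\mu'\not\equiv0,\eta$ modulo $\ii\pi$ for any two of its roots, and $\vp_\pm(\mu)\ne0$. For a regular set, \eqref{TQ} amounts to the Bethe equations $\mf a(\mu)=-1$, where
\[
\mf a(\la)=\frac{\vp_-(\la)Q(\la+\eta)}{\vp_+(\la)Q(\la-\eta)} .
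\]
The Bethe vector $\prod_\mu B(\mu)|0\rangle$ of a solution satisfies the eigenvalue equation of $A+D$ with eigenvalue $\tau$.

\subsection{The main results}

An excited state is specified by a finite list of \emph{defects}: holes, particles and strings, each carrying an integer label. The labels determine a solution of the Bethe--Takahashi equations, that is, a configuration $\Ups^\circ$ of exact strings. The definitions are in Section~\ref{sBT}, together with three conditions on the labels.
\begin{itemize}
\item[(A)] The number, the lengths and the rapidities of the defects are bounded.
\item[(B)] Strings which would close up into a cycle modulo $\ii\pi$ stay apart. This is void if $\zeta/\pi$ is irrational.
\item[(C)] A real defect is either a bounded number of steps away from a Fermi point (massless) or at a fixed distance from both (massive).
\end{itemize}
Conditions (A) and (C) define the class of states, as in \cite[Theorem 1.1]{K17}.

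\begin{theorem}\label{T1}
Assume \textup{(A)} and \textup{(B)}. There are $\kappa,C>0$ such that the following holds for large $L$.
\begin{itemize}
\item[\textup{(i)}] At $\xi=0$ there is a solution $\Ups$ whose roots lie within $O(\ee^{-\kappa L})$ of those of $\Ups^\circ$. Any regular solution whose roots lie within $L^{-C}$ of those of $\Ups^\circ$ equals $\Ups$.
\item[\textup{(ii)}] There is a unit eigenvector $|\Ups\rangle$ of $H$ with transfer matrix eigenvalue $\tau$. If $\pm\eta/2\notin\Ups$, it is the normalised Bethe vector. Otherwise it is any limit point, as $\xi\to0$ through real values, of the normalised Bethe vectors of the nearby regular solutions.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T2}
Assume \textup{(A)}, \textup{(B)} and \textup{(C)}. Let $\gamma=-,z,+$ according as $M=N+1,N,N-1$. Then
\begin{equation}\label{main}
\big|\langle\Ups|\sigma_1^\gamma|\La\rangle\big|=\Lt^{-\frac12(\Delta_0+\Delta_1/L)}\;\mc X^{1/2}\,\Big\{|\mc A^\gamma|+O(1/L)\Big\},\qquad \Lt=\frac{L\,p'(q)\sinh 2q}{2\pi},
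\end{equation}
uniformly in the labels.
\end{theorem}

Here $p$ is the dressed momentum and $q$ is the Fermi point. The exponents $\Delta_0,\Delta_1$ are given in \eqref{expo}. The factor $\mc X$ carries one power of $1/L$ for each massive defect, and $\mc A^\gamma$ is bounded. Both are given in Section~\ref{sAmp}. Section~\ref{sSharp} exhibits states with $\Delta_1\mc A^\gamma\ne0$. Hence an error $\ln L/L$ cannot be lowered if the exponent is kept equal to $\Delta_0$.

\subsection{Main notations}

Constants depend only on $\zeta$ and on the number $\delta$ which enters (A)--(C). They may change from line to line, as may $\kappa>0$. A quantity is \emph{polynomially bounded} if it is $O(L^C)$. Integrals without limits run over $I_q=[-q,q]$. For a finite set $Z$, I write
\[
Q_Z(\la)=\prod_{z\in Z}\sinh(\la-z),\qquad [Z]=\prod_{j<k}\sinh(z_k-z_j).
\]
The space $\mc T_n$ is spanned by $\ee^{m\la}$, $m=-n,-n+2,\dots,n$. The Barnes function is $G$, and $\psi=\Gamma'/\Gamma$.

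I use the following consequence of Hadamard's inequality. On bounded sets, a Fredholm series is a Lipschitz function of its kernel in the uniform norm and of its measure in total variation.

\section{The special functions at play}

\subsection{The bare quantities}

A \emph{species} is a pair $\mb a=(r,\varpi)$, with $r\ge1$ and $\varpi\in\{0,1\}$, which satisfies the condition of \cite{TS,Korepin79}:
\begin{equation}\label{TS}
\sin r\zeta\neq0,\qquad (-1)^\varpi\sin(k\zeta)\sin((r-k)\zeta)>0\quad(1\le k<r).
\end{equation}
Real roots have species $\mb 1=(1,0)$. The string of species $\mb a$ and abscissa $t\in\R$ is
\[
\ms S_{\mb a}(t)=\{c+k\eta/2:\ k=1-r,3-r,\dots,r-1\},\qquad c=t+\ii\varpi\pi/2 .
\]
I call $k$ the \emph{level} of a root. The points $c+j\eta/2$, $j=-r,2-r,\dots,r$, are the \emph{links}. Those with $j=\pm r$ are the end links, and the others are inner links. The inequalities \eqref{TS} say that $\sin^2(\operatorname{Im}\la)$ is strictly larger at the end links than at the inner links.

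Two species $(r,\varpi)$ and $(r',\varpi')$ are \emph{complementary} if $(r+r')\zeta+(\varpi+\varpi')\pi\in2\pi\Z$. This requires $\zeta/\pi$ to be rational, and no species is complementary to itself.

\begin{lemma}\label{links}
Suppose that link $j$ of $(r,\varpi)$ and link $j'$ of $(r',\varpi')$ have the same imaginary part modulo $\pi$. Then either $j=j'$ and $\varpi=\varpi'$, or the two species are complementary.
\end{lemma}

\begin{proof}
Put $m=j-j'$ and assume $m\ge0$. Then $m\zeta\equiv(\varpi'-\varpi)\pi$ modulo $2\pi$. The cases $m=0$ and $m=r+r'$ are the two alternatives. Otherwise \eqref{TS} forces $\max(r,r')<m<r+r'$. Link $r$ of the first string is then level with the inner link $r-m$ of the second. Link $-r'$ of the second is level with the inner link $m-r'$ of the first. So each string has the strictly larger value of $\sin^2(\operatorname{Im}\la)$ at its end links, which is absurd.
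\end{proof}

Let $\mu$ run over $\ms S_{\mb a}(t)$ and $\mu'$ over $\ms S_{\mb b}(t')$, and cancel common factors in
\[
\ee^{\ii\mf p_{\mb a}(t)}=\pm\prod\frac{\sinh(\mu-\eta/2)}{\sinh(\mu+\eta/2)},\qquad
\ee^{-\ii\theta_{\mb{ab}}(t-t')}=\pm\prod\frac{\sinh(\mu-\mu'+\eta)}{\sinh(\mu-\mu'-\eta)},
\]
\[
\Phi_{\mb{ab}}(t-t')=\Big|\prod\frac{\sinh(\mu-\mu')}{\sinh(\mu-\mu'+\eta)}\Big| .
\]
The first two products are unimodular on $\R$, hence holomorphic near $\R$. The signs are fixed by taking $\mf p_{\mb a}$ and $\theta_{\mb{ab}}$ continuous and odd. I put $K_{\mb{ab}}=\theta'_{\mb{ab}}/2\pi$ and $K=K_{\mb{11}}$.

If $\mb a\ne\mb b$ are not complementary, $\Phi_{\mb{ab}}$ is smooth and positive on $\R$. Indeed, by Lemma~\ref{links}, a factor can only vanish when $t=t'$, $\varpi=\varpi'$ and $r-r'$ is even. The numerator and the denominator then both have $\min(r,r')$ vanishing factors.

With $K(t|\beta)=\sin2\beta/[\pi(\cosh2t-\cos2\beta)]$ and $\beta=(r\zeta+\varpi\pi)/2$, telescoping gives
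\begin{equation}\label{bare}
\mf p_{\mb a}'(t)=2\pi K(t|\beta),\qquad K_{\mb{a1}}(t)=K(t|\beta+\zeta/2)+K(t|\beta-\zeta/2).
\end{equation}

\subsection{The dressed quantities}

I also write $K$ for the operator with kernel $K(t-t')$ on $I_q$. Since $\int_\R|K|=|1-2\zeta/\pi|<1$, the operator $1+K$ is invertible. Let $R(t,t')$ solve $(1+K)R(\cdot,t')=K(\cdot-t')$. The dressed momentum $p$ is the odd function with $(1+K)p'=\mf p_{\mb 1}'$. The following facts are known \cite{YY,DGK14,K18a}:
\begin{itemize}
\item $p'>0$ on $\R$;
\item $q\mapsto p(q)/\pi$ is an increasing bijection from $(0,\infty)$ onto $(0,1/2)$;
\item $R$ has the strict sign of $\cos\zeta$ when $\zeta\ne\pi/2$.
\end{itemize}
From now on $q$ is \emph{defined} by $p(q)=\pi N/L$. Put
\[
p_{\mb a}(t)=\mf p_{\mb a}(t)-\int\theta_{\mb{a1}}(t-t')\frac{p'(t')\,\dd t'}{2\pi},
\]
\[
g(\la)=\ln|\sinh\la|-\int\ln\big|\sinh(\la-t+\tfrac\eta2)\sinh(\la-t-\tfrac\eta2)\big|\,\frac{p'(t)\,\dd t}{2\pi}.
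\]

\begin{lemma}\label{pot}
For each $t\in\R$, $g(t+\ii\beta)$ is a strictly increasing function of $\sin^2\beta$. For every pair $\mb a=(r,\varpi)$ with $\sin r\zeta\ne0$, one has $(-1)^\varpi\sin(r\zeta)\,p'_{\mb a}>0$ on $\R$.
\end{lemma}

\begin{proof}
The function $g$ is even and $\pi$-periodic in $\beta$, and $\ee^g$ is continuous. Its derivative in $\beta$ is
\[
u(t,\beta)=\pi K(t|\beta)-\frac12\int\big[K(t-t'|\beta+\tfrac\zeta2)+K(t-t'|\beta-\tfrac\zeta2)\big]p'(t')\,\dd t' .
\]
It is harmonic in the strip $0<\beta<\pi/2$ slit along $I_q+\ii\zeta/2$, and it is bounded below there. It vanishes at infinity and on both edges of the strip, except at the origin.

As $\beta\to\pm0$, $K(\cdot|\beta)$ tends to $\pm$ the Dirac mass. By the equation for $p'$, the boundary values of $u$ on the slit are therefore $0$ from above and $p'>0$ from below. The minimum principle, which allows finitely many exceptional boundary points, gives $u>0$. This proves the first claim.

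By \eqref{bare}, $p'_{\mb a}=2u(\cdot,\beta)$ with $\beta=(r\zeta+\varpi\pi)/2$, unless $\beta\equiv\pm\zeta/2$ modulo $\pi$, in which case $p'_{\mb a}=\pm p'$. So $p'_{\mb a}$ has the strict sign of $\sin2\beta$.
\end{proof}

\section{The counting functions}

\subsection{The Bethe--Takahashi equations}\label{sBT}

A \emph{defect} $d$ has a species $\mb d=(r_d,\varpi_d)$, a label $k_d\in\Z$ and a weight $\eps_d=\pm1$. A defect of species $\mb 1$ is called \emph{real}. It is a hole, with $\eps_d=-1$, if $1\le k_d\le N$, and a particle otherwise. All defects other than holes have weight $1$. Defects of equal species have distinct labels.

The strings of the state are the defects of weight $1$, together with the real roots whose labels lie in $\{1,\dots,N\}$ and are not labels of holes. I index these strings by $a$ or $b$, with species $\mb a$ or $\mb b$. They contain $M=N+\sum_d\eps_dr_d$ roots.

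Given abscissae $t_a$, let $\Ups^\circ$ be the union of the $\ms S_{\mb a}(t_a)$, and let $\mf a^\circ$ be its function $\mf a$ at $\xi=0$. The counting functions are
\begin{equation}\label{count}
y_{\mb a}(t)=\frac1{2\pi}\Big\{L\mf p_{\mb a}(t)-\sum_b\theta_{\mb{ab}}(t-t_b)\Big\}+\alpha_{\mb a},\qquad
-\ee^{2\pi\ii y_{\mb a}(t)}=\prod_{\mu\in\ms S_{\mb a}(t)}\mf a^\circ(\mu).
\end{equation}
The second equality fixes $\alpha_{\mb a}\in\frac12\Z$ modulo $1$. I take $\alpha_{\mb a}\in\{0,\frac12\}$ for $\mb a\ne\mb1$, and $\alpha_{\mb1}=\frac{N+1}2+\alpha$ with $\alpha\in\{0,\frac12\}$. The number $\alpha$ does not depend on $N$. The Bethe--Takahashi equations are
\begin{equation}\label{BT}
y_{\mb a}(t_a)=k_a .
\end{equation}

For any species and label, let $t^0$ solve $Lp_{\mb a}(t^0)/2\pi+\alpha_{\mb a}=k$. It is unique by Lemma~\ref{pot}. For a fixed $\delta>0$, the three conditions read as follows.
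\begin{itemize}
\item[(A)] $\delta\le N/L\le\frac12-\delta$ and $\sum_dr_d\le1/\delta$. Each $t_d^0$ exists, and $|t_d^0|\le1/\delta$.
\item[(B)] Defects of complementary species have $|t_d^0-t^0_{d'}|\ge\delta$. A defect complementary to $\mb 1$ has $\operatorname{dist}(t^0_d,I_q)\ge\delta$.
\item[(C)] Each real defect has either $\min(|k_d|,|k_d-N|)\le1/\delta$ or $\min_\pm|t^0_d\pm q|\ge\delta$.
\end{itemize}
Defects of the first kind in (C) are \emph{massless}. All other defects are \emph{massive}.

\begin{prop}\label{PBT}
Under \textup{(A)} and for large $L$, \eqref{BT} has a real solution with $t_a=t_a^0+O(1/L)$. It is unique in a ball of fixed radius for the uniform norm. On a complex neighbourhood of any compact interval, $y_{\mb a}=Lp_{\mb a}/2\pi+\alpha_{\mb a}+O(1)$. The Jacobian matrix
\[
\ms G^\circ_{ab}=2\pi\big\{\delta_{ab}\,y'_{\mb a}(t_a)+K_{\mb{ab}}(t_a-t_b)\big\}
\]
has an inverse of norm $O(1/L)$ on $\ell^\infty$, and
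\begin{equation}\label{gaudin}
\det\ms G^\circ=\det[1+K]\,\prod_a2\pi y'_{\mb a}(t_a)\;\big(1+O(1/L)\big).
\end{equation}
\end{prop}

\begin{proof}
Divide \eqref{BT} by $L$. Comparing sums with integrals shows that $t^0$ solves the resulting system up to $O(1/L)$. The second derivatives of the system are bounded on $\ell^\infty$.

Consider the matrix $K_{\mb{ab}}(t_a-t_b)/y'_{\mb b}(t_b)$. Its block of real roots has row sums at most $\int_\R|K|+O(1/L)<1$. The other rows have bounded sums. The other columns are bounded in number and have entries $O(1/L)$, by Lemma~\ref{pot}. So the identity plus this matrix has a bounded inverse. Newton's method gives the solution and its uniqueness, and the estimate of $y_{\mb a}$ follows.

For \eqref{gaudin}, expand the determinant in a Fredholm series. On holomorphic functions, $f\mapsto\sum f(t_b)/y'_{\mb1}(t_b)$ and $f\mapsto\int f$ are integrals over a fixed loop, and their densities differ by $O(1/L)$. The non-real defects carry a mass $O(1/L)$.
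\end{proof}

Without defects, I denote the roots by $\La=\{\la_k\}_1^N$, the counting function by $x$ and the Jacobian matrix by $\ms G_\La$. The midpoint rule then improves the initial error to $O(L^{-2})$, so that
\begin{equation}\label{xexp}
x=\frac{L}{2\pi}p+\frac{N+1}2+O(1/L).
\end{equation}
The ground state of the sector is the Bethe vector of a real solution of $x(\la_k)=k$ \cite{YY}, and this solution is unique for large $L$ \cite{K18a}. So $\La$ describes $|\La\rangle$.

\subsection{The shift function}

Write $y=y_{\mb 1}$. Put $\om_k=y^{-1}(k)$ and $\Omega=\{\om_k\}_1^N$. A hole has abscissa $t_d=\om_{k_d}$. The shift function $\wh F=x-y$ is bounded near any compact interval. Define $\wh q_\pm$ by
\[
(x+y)(\wh q_-)=1,\qquad (x+y)(\wh q_+)=2N+1 .
\]

The \emph{$\varrho$-deformation}, for complex $|\varrho|\le1$, replaces $x$ by $x+\varrho$. It replaces $\la_k$ by $x^{-1}(k-\varrho)$ and $\wh F$ by $\wh F+\varrho$, and it leaves $y$ and the excited state unchanged.

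\begin{lemma}\label{sum}
For $f$ holomorphic and bounded on a fixed neighbourhood of $I_q$,
\[
\sum_{k=1}^N\big\{f(\om_k)-f(\la_k)\big\}=\int_{\wh q_-}^{\wh q_+}f'\,\wh F\,\dd t+O(L^{-2}).
\]
This also holds after the $\varrho$-deformation.
\end{lemma}

\begin{proof}
Let $x_\beta=y+\beta\wh F$. The sum equals $\int_0^1\sum_k(f'\wh F/x_\beta')(x_\beta^{-1}(k))\,\dd\beta$. By the midpoint rule, the inner sum is the integral of $f'\wh F$ from $x_\beta^{-1}(\frac12)$ to $x_\beta^{-1}(N+\frac12)$, up to $O(L^{-2})$. These endpoints are $\wh q_\pm+(\beta-\frac12)c_\pm+O(L^{-2})$, with $c_\pm=O(1/L)$ independent of $\beta$. The term linear in $\beta-\frac12$ integrates to zero.
\end{proof}

Assume (C). The massless defects at $+q$ are particles with labels $N+1+\ms p_i$ and holes with labels $N-\ms h_i$. Those at $-q$ are particles with labels $-\ms p_i$ and holes with labels $1+\ms h_i$. Here $\ms p_i,\ms h_i\ge0$. For $\ups=\pm$, let $\ell_\ups$ be the number of particles minus the number of holes at $\ups q$, and let
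\[
\mf n_\ups=\sum(\ms p_i+\tfrac12)+\sum(\ms h_i+\tfrac12).
\]
Let $\mf M$ be the list of massive defects. Let $\mf X$ be $\mf M$ together with two entries $\ups=\pm$ of species $\mb 1$, abscissa $\ups q$ and weight $\ell_\ups$. Define $F$ and $R_d$ by
\[
(1+K)F=-\alpha+\frac1{2\pi}\sum_{d\in\mf X}\eps_d\,\theta_{\mb{1d}}(\cdot-t_d),\qquad (1+K)R_d=K_{\mb{1d}}(\cdot-t_d).
\]
With $\nu_\ups=\ups F(\ups q)$, $\vartheta_\ups=\nu_\ups+\ell_\ups$ and $\mf h_\ups=\frac12(\vartheta_\ups^2-\ell_\ups^2)+\mf n_\ups$, the exponents of Theorem~\ref{T2} are
\begin{equation}\label{expo}
\Delta_0=\vartheta_+^2+\vartheta_-^2,\qquad
\Delta_1=\frac{4\pi}{p'(q)}\sum_{\ups=\pm}\mf h_\ups\Big\{2\vartheta_{-\ups}R(q,-q)+\sum_{d\in\mf M}\eps_dR_d(\ups q)\Big\}.
\end{equation}

\begin{prop}\label{Pexp}
One has $\wh F=F+O(1/L)$ near any compact interval. Writing $d\in\ups$ for the massless defects at $\ups q$,
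\[
\wh\Delta:=\sum_{\ups=\pm}\Big\{\wh F(\wh q_\ups)^2+2\ups\sum_{d\in\ups}\eps_d\wh F(t_d)+\ell_\ups^2\Big\}=\Delta_0+\frac{\Delta_1}L+O(L^{-2}).
\]
\end{prop}

\begin{proof}
By \eqref{count} and Lemma~\ref{sum},
\[
\wh F(\la)+\int_{\wh q_-}^{\wh q_+}K(\la-t)\wh F(t)\,\dd t=-\alpha+\frac1{2\pi}\sum_d\eps_d\,\theta_{\mb{1d}}(\la-t_d)+O(L^{-2}).
\]
This gives the first claim. Put $\ms d=2\pi/(Lp'(q))$. By \eqref{xexp}, up to $O(L^{-2})$,
\[
\wh q_\ups-\ups q=\tfrac12\ms dF(\ups q),\qquad \sum_{d\in\ups}\eps_d(t_d-\ups q)=\ms d\,\big(\ups\mf n_\ups+\ell_\ups F(\ups q)\big).
\]
Hence $\nu_\ups(\wh q_\ups-\ups q)+\sum_{d\in\ups}\eps_d(t_d-\ups q)=\ups\,\ms d\,\mf h_\ups$. Expanding the equation one order further gives
\[
\wh F=F-\ms d\sum_\ups\ups\,\mf h_\ups R(\cdot,\ups q)+O(L^{-2}).
\]
It follows that
\[
\wh\Delta=\Delta_0+2\ms d\sum_\ups\mf h_\ups\Big\{F'(\ups q)-\sum_{\ups'}\ups\ups'\vartheta_{\ups'}R(\ups q,\ups'q)\Big\}+O(L^{-2}).
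\]
Differentiating the equation for $F$ gives $F'=\sum_\ups\vartheta_\ups R(\cdot,\ups q)+\sum_{d\in\mf M}\eps_dR_d$, and \eqref{expo} follows.
\end{proof}

\section{The string solutions}

Conditions (A) and (B) are assumed in this section. For a regular solution, put
\[
\Pi(\Ups)=\frac{\prod_{j,k}\sinh(\mu_j-\mu_k+\eta)}{\prod_{j\ne k}\sinh(\mu_j-\mu_k)},\qquad
\ms G_{jk}=\frac{\partial\ln\mf a(\mu_j)}{\partial\mu_k},\qquad \mc N(\Ups)=\Pi(\Ups)\det\ms G .
\]
For the exact strings, put
\[
\Pi^\circ=\prod_a|\sin r_a\zeta|\;\prod_{a\ne b}\Phi_{\mb{ab}}(t_a-t_b)^{-1}.
\]

\subsection{Coordinates on linear functionals}

Let $\mc L$ be a linear functional on polynomials in $z$, with monic orthogonal polynomials $P_0,P_1,\dots$ Then
\[
b_a=\mc L[P_{a-1}^2],\qquad P_a=(z-z_a)P_{a-1}-\frac{b_a}{b_{a-1}}P_{a-2},\qquad P_{-1}=0 .
\]
I call $\ln b_1,z_1,\ln b_2,z_2,\dots$ the \emph{coordinates} of $\mc L$. The first $i$ coordinates and the first $i$ moments $\mc L[1],\mc L[z],\dots$ determine each other. The Jacobian matrix of the moments is triangular, with diagonal $b_1,b_1,b_2,b_2,\dots$

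Any $2n$ coordinates define a functional \emph{of rank $n$}, that is, one which annihilates the multiples of $P_n$. If $P_n$ has simple zeros, this functional is a sum of evaluations with weights $\chi_i$. The Hankel determinant then gives
\begin{equation}\label{hankel}
b_1\cdots b_n=\disc(P_n)\,\chi_1\cdots\chi_n .
\end{equation}
The Jacobian of the first $2n$ moments with respect to the zeros and the $\ln\chi_i$ is $\pm\disc(P_n)^2\prod\chi_i^2$, a confluent Vandermonde determinant. So the passage from these variables to the coordinates has Jacobian $\pm1$.

\begin{lemma}\label{CF}
Let $\mc L$ have rank $n$, with $|z_a|\le1$ and $|b_1|\ge\dots\ge|b_n|$. Let $\mc E$ be a functional with $|\mc E[z^i]|\le\ms e$ for $i\le2n$, where $\ms e\le\varepsilon|b_n|$ and $\varepsilon$ is small. Then the first $2n$ coordinates of $\mc L+\mc E$ differ from those of $\mc L$ by $O(\varepsilon)$. Moreover $\mc L+\mc E$ has $b_{n+1}=\mc E[P_n^2]+O(\varepsilon\ms e)$. The constants depend only on $n$.
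\end{lemma}

\begin{proof}
In the basis $P_0,\dots,P_n$, the Gram matrix of $\mc L+\mc E$ is $\operatorname{diag}(b_1,\dots,b_n,0)+O(\ms e)$. Solving the orthogonality relations gives new polynomials $\widetilde P_a=P_a+O(\varepsilon)$ for $a\le n$. The sum $z_1+\dots+z_a$ is read off the subleading coefficient of $\widetilde P_a$. The new value of $b_{a+1}$ is $(\mc L+\mc E)[\widetilde P_aP_a]=\mc L[P_a^2]+\mc E[\widetilde P_aP_a]$.
\end{proof}

\subsection{The link equations}

Call two strings \emph{aligned} if they have the same $\varpi$ and lengths of the same parity. Strings of equal species are at least $c/L$ apart. So only a bounded number of aligned pairs are closer than $L^{-2}$. There is thus a bounded integer $m\ge2$ such that no aligned pair has its distance in $[L^{-m-1},L^{-m}]$.

Group the aligned strings closer than $L^{-m-1}$ into \emph{clusters}, and put $\ms r=L^{-m-1/2}$. Most clusters consist of one real root. The strings of a cluster have distinct lengths $r_1>r_2>\dots$ Let $c$ be the centre of the longest one, and put
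\[
z_a^\circ=t_a-t_1,\qquad n_k=\#\{a:r_a>|k|\}.
\]
By Lemma~\ref{links} and (B), the discs of radius $\ms r$ about the points $c+j\eta/2$ are disjoint modulo $\ii\pi$, as the cluster and the link $j$ vary.

Take a set of roots close to $\Ups^\circ$. Its roots of level $k$ in a given cluster are $c+k\eta/2+z$, where $z$ runs over the zeros of a monic polynomial $Q_k$ of degree $n_k$. Put
\[
\Theta(\la)=\frac{\vp(\la)}{Q(\la+\eta/2)Q(\la-\eta/2)},\qquad
\mc E_j[f]=\oint_{|z|=\ms r}\Theta(c+j\eta/2+z)f(z)\,\frac{\dd z}{2\pi\ii}.
\]
A regular set is a solution if and only if there are numbers $\chi_\mu$ with
\begin{equation}\label{chi}
\chi_\mu=\Res_{\mu-\eta/2}\Theta=-\Res_{\mu+\eta/2}\Theta ,
\end{equation}
since the ratio of the two residues is $\mf a(\mu)$. Let $\mc L_k$ be the sum of the evaluations at the zeros of $Q_k$, with weights $\chi_\mu$. Then \eqref{chi} becomes
\begin{equation}\label{link}
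\mc L_{j+1}-\mc L_{j-1}=\mc E_j\qquad\text{for every link } j\text{ of every cluster}.
\end{equation}
Both sides annihilate the multiples of $Q_{j-1}Q_{j+1}$. So \eqref{link} is an equality of $n_{j-1}+n_{j+1}$ moments.

I now take as unknowns the coordinates $(\ln b_{k,a},z_{k,a})_{a\le n_k}$ of functionals $\mc L_k$ of rank $n_k$, and define $Q_k$ as $P_{n_k}$. Then \eqref{link} is a holomorphic system of $2M$ equations in $2M$ unknowns. It makes sense whether or not roots collide, and for any $\vp\in\mc T_L$.

\begin{prop}\label{Pstring}
Let $L$ be large, and let $\vp$ lie in a small enough neighbourhood of $\sinh^L$, which may depend on $L$.
\begin{itemize}
\item[\textup{(i)}] The system \eqref{link} has a solution, holomorphic in $\vp$, whose roots lie within $O(\ee^{-\kappa L})$ of $\Ups^\circ$.
\item[\textup{(ii)}] Any regular solution of \eqref{TQ} within $L^{-C}$ of $\Ups^\circ$ coincides with it.
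\item[\textup{(iii)}] For a dense set of small real $\xi$, it is regular and self-conjugate.
\item[\textup{(iv)}] When it is regular, $|\mc N(\Ups)|=\Pi^\circ\,|\det\ms G^\circ|\,\big(1+O(\ee^{-\kappa L})\big)$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: sizes.} Let $\Theta^\circ$ be the function $\Theta$ of $\Ups^\circ$ at $\xi=0$, and let $P_a^\circ=\prod_{b\le a}(z-z_b^\circ)$. Define $b_a^\circ$ as the value at $z=z_a^\circ$ of the holomorphic function
\[
\Theta^\circ(c-r_a\eta/2+z)\,P^\circ_{a-1}(z)P^\circ_a(z).
\]
By \eqref{count} and \eqref{BT}, the same function formed at the link $+r_a$ takes the value $-b_a^\circ$. On $|z|\le\ms r$, both functions have logarithmic derivative $O(L\ln L+L^m)$, so they are constant up to a factor $1+o(1)$. Hence $\Theta^\circ=O(L^C|b_a^\circ|)$ on the circles about the links $\pm r_a$.

The real roots have spacing of order $1/L$ and density $Lp'/2\pi$. The circles stay at distance $\ms r/2$ from all poles of $\Theta^\circ$. So $\ln|\Theta^\circ|=Lg+o(L)$ on all the circles. By \eqref{TS} and Lemma~\ref{pot}, $g$ is strictly smaller at the inner links of a string than at its end links, and the gap is uniform by compactness. Therefore
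\begin{equation}\label{gap}
|\Theta^\circ|\le\ee^{-\kappa L}|b_a^\circ|\ \text{ on the circles about the links }|j|<r_a,\qquad |b^\circ_{a+1}|\le\ee^{-\kappa L}|b_a^\circ| .
\end{equation}
This includes the case of a link near $0$, where $\Theta^\circ$ is only smaller.

The \emph{base point} is $b_{k,a}=b_a^\circ$, $z_{k,a}=z_a^\circ$. Consider the polydisc of radius $L^{-C_1}$ about it, with $C_1$ large. There, $Q_k=\prod_{a\le n_k}(z-z_{k,a})+O(\ee^{-\kappa L})$ by \eqref{gap}. So the bounds above hold for $\Theta$ as well.

\emph{Step 2: existence.} For $j\le0$, write \eqref{link} as the equality of the first $n_{j-1}+n_{j+1}$ coordinates of $\mc L_{j+1}$ and of $\mc L_{j-1}+\mc E_j$. For $j>0$, use $\mc L_{j-1}$ and $\mc L_{j+1}-\mc E_j$ instead. Call the resulting system $E=0$. By Step~1 and Lemma~\ref{CF}, $E=E_0+O(\ee^{-\kappa L})$ on the polydisc. Up to signs, the components of $E_0$ are
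\[
z_{j+1,a}-z_{j-1,a},\qquad \ln b_{j+1,a}-\ln b_{j-1,a}\qquad(|j|<r_a),
\]
\[
\ln b_{\mp(r_a-1),a}-\ln\big(\pm\mc E_{\mp r_a}[P_{a-1}^2]\big).
\]
In the last expression $P_{a-1}=Q_{\mp(r_a+1)}$, every $Q_k$ is replaced by $\prod_a(z-z_{k,a})$, and $\vp=\sinh^L$. The map $E_0$ vanishes at the base point.

The equations of the first line say that the strings are exact. On their solution set, the difference of the two remaining equations of string $a$ is $\pm2\pi\ii(y_{\mb a}(t_a)-k_a)$, by \eqref{count}. Hence $|\det\dd E_0|=|\det\ms G^\circ|$ at the base point. By Proposition~\ref{PBT}, $(\dd E_0)^{-1}$ is polynomially bounded there.

By Cauchy's estimates, the second derivatives of $E_0$ are polynomially bounded, and $\dd E-\dd E_0=O(\ee^{-\kappa L})$ on the half polydisc. The contraction principle gives a unique zero of $E$ in a polydisc of radius $L^{-C_2}$. It lies within $O(\ee^{-\kappa L})$ of the base point, and at this zero
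\begin{equation}\label{dE}
|\det\dd E|=|\det\ms G^\circ|\,\big(1+O(\ee^{-\kappa L})\big).
\end{equation}
It is holomorphic in $\vp$ by the implicit function theorem. This proves (i).

\emph{Step 3: uniqueness.} A regular solution within $L^{-C}$ of $\Ups^\circ$ defines functionals by \eqref{chi}, and they satisfy \eqref{link}. The bounds of Step~1 apply to its function $\Theta$. Start from the two ends of a cluster, where $\mc L_k=0$, and move inwards with Lemma~\ref{CF}. At each link, the existing coordinates change by $O(\ee^{-\kappa L})$. At the link $\mp r_a$, the new $b_{k,a}$ is $b_a^\circ(1+O(L^{C'-C}))$, with $C'$ independent of $C$. The new $z_{k,a}$ is fixed by the sum of the zeros of $Q_k$. For $C$ large, all coordinates thus lie in the polydisc of radius $L^{-C_2}$. This proves (ii).

\emph{Step 4: regularity.} Start from the solution at $\vp=\sinh^L$. Move the unknowns by an arbitrarily small amount, so that no two roots differ by $0$ or $\eta$. At fixed unknowns, \eqref{link} is a system of $2M$ linear equations for $\vp$. It prescribes $\vp$ modulo $Q(\la+\eta/2)Q(\la-\eta/2)$. Since $2M\le L+1=\dim\mc T_L$, these interpolation conditions are independent. They can therefore be met by a $\vp$ arbitrarily close to $\sinh^L$.

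So the product of the discriminants of the $Q_k$ and of the resultants $\res(Q_{j-1},Q_{j+1})$ is a holomorphic function of $\vp$ which does not vanish identically. Every $\vp\in\mc T_L$ near $\sinh^L$ is a multiple of some $\prod\sinh(\la-\xi_k)$ with $\xi$ small, and scaling $\vp$ does not move the roots. Hence this product is non-zero for a dense set of small real $\xi$. For such $\xi$, $\chi_\mu\ne0$ by \eqref{hankel}, and so $\vp_\pm(\mu)\neq0$. The solution is regular. Its complex conjugate is also a regular solution, and equals it by (ii). This proves (iii).

\emph{Step 5: the norm.} I compute in two ways the modulus of the Jacobian of the moment form of \eqref{link}, at a regular solution. Products run over all clusters.

First use the variables $\mu$ and $\ln\chi_\mu$. At link $j$, the moment equations are the equations \eqref{chi} multiplied by the Vandermonde matrix of the zeros of $Q_{j-1}Q_{j+1}$. The equations \eqref{chi} have Jacobian $\pm\det\ms G\,\prod\chi_\mu^2$. Each level adjoins two links. With \eqref{hankel}, the result is
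\[
\Big|\prod_{k,a}b_{k,a}^2\cdot\frac{\prod_j\res(Q_{j-1},Q_{j+1})}{\prod_k\disc(Q_k)}\cdot\det\ms G\Big| .
\]

Next use the coordinates, which does not change the modulus. The moment form and the form $E$ differ by the triangular Jacobians of Section~4.1. String $a$ contributes $b_a^2$ at each of its $r_a-1$ inner links and $b_a$ at each end link. The result is $|\det\dd E\prod_{k,a}b_{k,a}^2|\,(1+O(\ee^{-\kappa L}))$. By \eqref{dE},
\[
\Big|\frac{\prod_j\res(Q_{j-1},Q_{j+1})}{\prod_k\disc(Q_k)}\,\det\ms G\Big|=|\det\ms G^\circ|\,\big(1+O(\ee^{-\kappa L})\big).
\]

The quotient on the left collects exactly the factors of $\Pi(\Ups)$ which are small inside a cluster. All other factors are at least $L^{-C}$ in modulus, so they may be evaluated at $\Ups^\circ$. Within one string they telescope to $\pm\sinh r_a\eta$. For two distinct strings they give the factors $\Phi^{-1}$, because within a cluster the omitted factors cancel, as noted in Section~2.1. This proves (iv).
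\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\xi\to0$ in the dense set of (iii). The function $Q$ converges, hence so does $\tau$, and \eqref{TQ} holds in the limit. This and (ii) give part (i).

For real $\xi$ one has $B(\la)^\dagger=-C(\bar\la)$. The Gaudin--Korepin formula \cite{Korepin82} for a regular self-conjugate solution therefore reads
\begin{equation}\label{norm}
\Big\|\prod_\mu B(\mu)|0\rangle\Big\|^2=\Big|\mc N(\Ups)\prod_\mu\vp_+(\mu)\vp_-(\mu)\Big| .
\end{equation}
It is non-zero by (iv). Any limit point of the normalised vectors is an eigenvector of the homogeneous transfer matrix, hence of $H$. If $\pm\eta/2\notin\Ups$, the right side of \eqref{norm} stays away from $0$. The Bethe vector is then non-zero at $\xi=0$ as well.
\end{proof}

\section{The form factors of local operators}

\subsection{A regular determinant representation}

Put $s=N+1-M\in\{0,1,2\}$ and $e_s(\la)=\ee^{s\la}/\sinh\la$. Given a function $V$ and numbers $\Sigma,\varsigma$, define
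\begin{equation}\label{border}
\mc K(\la)=e_s(\la-\eta)-e_s(\la+\eta),\qquad v(\la)=e_s(-\tfrac\eta2-\la)-\varsigma\,e_s(\tfrac\eta2-\la),
\end{equation}
\[
\big(u(\la),u_0\big)=\begin{cases}\big(-2\sinh\eta\;\ee^\la,\ \ee^{-\eta/2}-\varsigma\,\ee^{\eta/2}\big),&s=0,\\[1mm] (2,\,1),&s=1,\\[1mm]
\dfrac{\ee^\Sigma}{4\sinh\eta}\big(V(\la-\eta)+V(\la+\eta),\ V(-\tfrac\eta2)\big),&s=2.\end{cases}
\]

\begin{prop}\label{Pdet}
Let $\xi$ be real with $\xi_1=0$. Let $\La$ be a real regular solution and $\Ups$ a self-conjugate regular solution. Form \eqref{border} with
\[
V=\frac{Q_\Ups}{Q_\La},\qquad \Sigma=\wh\Sigma:=\sum_{\mu\in\Ups}\mu-\sum_k\la_k,\qquad \varsigma=\wh\varsigma:=\frac{\tau_\Ups(\eta/2)}{\tau_\La(\eta/2)} .
\]
Then the normalised Bethe vectors satisfy
\begin{equation}\label{det}
\big|\langle\Ups|\sigma_1^\gamma|\La\rangle\big|^2=\bigg|\frac{\ee^{-2\wh\Sigma}\,\Pi(\La)\,(\det\ms B)^2}{\det\ms G_\La\;\mc N(\Ups)}\bigg|,
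\end{equation}
where
\[
\ms B=\begin{pmatrix}\mc K(\la_k-\la_j)-w_k\delta_{kj}&u(\la_k)\\ v(\la_j)&u_0\end{pmatrix},\qquad
w_k=\frac{\tau_\Ups(\la_k)\,Q_\La'(\la_k)}{\vp_+(\la_k)\,Q_\La(\la_k-\eta)} .
\]
\end{prop}

\begin{proof}
Let $\mc D_\Ups f=\vp_+f(\cdot-\eta)+\vp_-f(\cdot+\eta)-\tau_\Ups f$. For a linear operator $\mc O$ and a set $Z$ of $n$ points, put
\[
\langle\mc O\rangle^\beta_Z=\ee^{\beta\sum z}\,\frac{\det[\mc Of_j(z_k)]}{\det[f_j(z_k)]},
\]
where $(f_j)$ is any basis of $\ee^{\beta\la}\mc T_{n-1}$. Slavnov's formula \cite{Slavnov89,KMT} states that, for $|Z|=M$,
\[
\langle0|\prod_\Ups C(\mu)\prod_ZB(z)|0\rangle=\pm\prod_\mu\vp_-(\mu)\;\frac{\det\big[\mc D_\Ups\big(Q_\Ups\coth(\cdot-\mu_j)\big)(z_k)\big]}{[\Ups]\,[Z]} .
\]
Since $\mc D_\Ups Q_\Ups=0$, one may replace $\coth$ by $1+\coth=e_1$. By Cauchy's determinant, the scalar product then equals
\begin{equation}\label{Sl}
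\pm\prod_\mu\vp_-(\mu)\ee^{-\mu}\cdot\langle\mc D_\Ups\rangle^1_Z .
\end{equation}

At $\la=\eta/2$ one has $B=\sigma_1^-(A+D)$ and $A-D=\sigma_1^z(A+D)$ \cite{KMT}. Both $\tau_\La(\eta/2)$ and $\tau_\Ups(\eta/2)$ have modulus $|\vp_+(\eta/2)|$. Put $X=\La\cup\{\eta/2\}$ and $f_j=Q_\La\,e_s(\cdot-\la_j)$. I claim that the unnormalised matrix element of $B(\eta/2)$, $(A-D)(\eta/2)$ or $C(\eta/2)$, for $s=0,1,2$ respectively, has the modulus of
\begin{equation}\label{claim}
\prod_\mu\vp_-(\mu)\;\ee^{-\wh\Sigma}\;\frac{\det_X[\mc D_\Ups f_1,\dots,\mc D_\Ups f_N,U]}{[\La]\,[X]} .
\end{equation}
Here the rows are the values at the points of $X$, and the last column $U$ is as follows.

For $s=0$, apply \eqref{Sl} with $Z=X$ and the basis $f_1,\dots,f_N,\ee^\la Q_\La$. This basis has determinant $\pm\ee^{\eta/2}[\La][X]$ on $X$. One obtains \eqref{claim} with $U=\mc D_\Ups(\ee^\la Q_\La)$.

For $s=1$, take $U=\vp_+Q_\La(\cdot-\eta)-\vp_-Q_\La(\cdot+\eta)$. The standard action of $A$ and $D$ reads
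\[
(A-D)(\tfrac\eta2)\prod_\La B|0\rangle=\sum_{z\in X}\frac{U(z)}{Q_X'(z)}\prod_{X\setminus z}B|0\rangle .
\]
Apply \eqref{Sl} to each term, with the basis $f_1,\dots,f_N$. The sum is the expansion of \eqref{claim} along its last column.

For $s=2$, the appendix proves \eqref{claim} with
\[
U=\frac{\ee^{\wh\Sigma}}{4\sinh\eta}\big(\vp_+Q_\Ups(\cdot-\eta)-\vp_-Q_\Ups(\cdot+\eta)\big).
\]

Finally, divide the row of each $z\in X$ by $\vp_+(z)Q_\La(z-\eta)$. The Bethe equations for $\La$ and the identity $\vp_-(\eta/2)=0$ turn the matrix into $\ms B$. Dividing by the norms \eqref{norm} gives \eqref{det}.
\end{proof}

A common translation of the $\xi_k$ ensures $\xi_1=0$. The entries of $\ms B$ are continuous at $\xi=0$, even if $\Ups$ is singular there. So \eqref{det} holds for the vector of Theorem~\ref{T1}, with $|\mc N(\Ups)|$ replaced by $\Pi^\circ|\det\ms G^\circ|(1+O(\ee^{-\kappa L}))$. From now on $\xi=0$.

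\subsection{The large-volume behaviour of the form factors}\label{sAmp}

I now define the remaining ingredients of \eqref{main}. The first is
\[
\mc X=\frac{\prod_{d\ne d'\in\mf X}\Phi_{\mb{dd}'}(t_d-t_{d'})^{\eps_d\eps_{d'}}}{\prod_{d\in\mf M}|L\,p'_{\mb d}(t_d)\sin r_d\zeta|} .
\]
Next put
\[
\mc V(\la)=\exp\int F(t)\coth(t-\la)\,\dd t,\qquad V(\la)=\mc V(\la)\prod_{d\in\mf X}Q_{\ms S_{\mb d}(t_d)}(\la)^{\eps_d},\qquad W(\la)=\frac{V(\la)}{V(\la-\eta)},
\]
with common factors cancelled in $W$. Form \eqref{border} with this $V$, with $\varsigma=1/W(\eta/2)$, and with
\[
\Sigma=\int F\,\dd t+\sum_{d\in\mf X}\eps_dr_d\big(t_d+\ii\varpi_d\tfrac\pi2\big).
\]

Call $F$ \emph{generic} if it takes no integer value at $\pm q$ or at a massive hole. For generic $F$, let $z$ run over the zeros of $1-\ee^{-2\pi\ii F}$ in $(-q,q)$. Let $\Gamma_q$ be a thin loop around $I_q$ which encloses no other zero. Let $W_+$ be the continuation of $W$ from the upper half-plane. Define
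\[
\mc M[f]=\oint_{\Gamma_q}\frac{Wf}{1-\ee^{-2\pi\ii F}}\frac{\dd\la}{2\pi\ii}-\sum_z\Res_z\frac{W_+f}{1-\ee^{-2\pi\ii F}},
\]
\begin{equation}\label{B}
\mc B=\sum_{n\ge0}\frac{(-1)^n}{n!}\,\mc M^{\otimes n}\det\begin{pmatrix}\mc K(z_k-z_j)&u(z_k)\\ v(z_j)&u_0\end{pmatrix}_{k,j\le n}.
\end{equation}
This is a bordered Fredholm determinant. The other building blocks are
\begin{gather*}
\mc H_0=-\iint\frac{(F(t)-F(t'))^2}{2\sinh^2(t-t')}\,\dd t\,\dd t'-\sum_{\ups=\pm}\int\frac{F(t)^2-F(\ups q)^2}{\tanh(q-\ups t)}\,\dd t,\\
\mc H_1=-\iint\frac{F(t)F(t')}{\sinh^2(t-t'+\eta)}\,\dd t\,\dd t',\qquad
\aleph_d=\mathrm{p.v.}\!\int F(t)\,\partial_t\ln\Phi_{\mb{1d}}(t-t_d)\,\dd t\quad(d\in\mf M),\\
\aleph_\ups=\int\Big\{F(t)\,\partial_t\ln\Phi_{\mb{11}}(t-\ups q)-F(\ups q)\coth(t-\ups q)\Big\}\dd t,\\
\mc R_\ups=\frac{\prod_{i<j}(\ms p_i-\ms p_j)\prod_{i<j}(\ms h_i-\ms h_j)}{\prod_{i,j}(\ms p_i+\ms h_j+1)}\,\prod_i\frac{\Gamma(1+\ms p_i+\nu_\ups)}{\ms p_i!}\,\prod_j\frac{\sin(\pi\nu_\ups)\,\Gamma(1+\ms h_j-\nu_\ups)}{\pi\,\ms h_j!} .
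\end{gather*}
The integers in $\mc R_\ups$ are those of the edge $\ups q$. For generic $F$, put
\begin{multline}\label{amp}
\mc A^\gamma[F]=\frac{\ee^{-\Sigma+(\mc H_0+\mc H_1)/2}\;\mc B}{\det[1+K]}\;\prod_{d\in\mf X}\ee^{\eps_d\aleph_d}\prod_{\text{holes}\ d\in\mf M}2\sin\pi F(t_d)\\
\times\prod_{\ups=\pm}\frac{G(1+\nu_\ups)\,\mc R_\ups}{(2\pi)^{\vartheta_\ups/2}}\Big(\frac{\sinh2q}{\sin\zeta}\Big)^{\ell_\ups^2/2}.
\end{multline}

\begin{theorem}\label{T3}
Assume \textup{(A)}, \textup{(B)} and \textup{(C)}. The function $\varrho\mapsto\mc A^\gamma[F+\varrho]$, which is defined for small $\varrho\ne0$, extends holomorphically to $\varrho=0$. Formula \eqref{main} holds with $\mc A^\gamma$ equal to its value there. In particular $\mc A^\gamma=\mc A^\gamma[F]$ when $F$ is generic.
\end{theorem}

\subsection{A factorisation}

Let $Q^\circ=Q_{\Ups^\circ}$. The counterpart of $w_k$ for exact strings is
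\begin{equation}\label{wo}
w_k^\circ=\frac{Q^\circ(\la-\eta)\,(1-\ee^{2\pi\ii y(\la)})}{Q^\circ(\la)}\bigg|_{\la=\la_k}\cdot\frac{Q_\La'(\la_k)}{Q_\La(\la_k-\eta)} .
\end{equation}
The first quotient is holomorphic near $I_q$, by \eqref{BT} and the positivity of $\Phi_{\mb{1d}}$ for non-real $d$. Put
\[
\wh{\mc V}=\frac{Q_\Omega}{Q_\La},\qquad \wh W(\la)=\frac{Q^\circ(\la)\,Q_\La(\la-\eta)}{Q_\La(\la)\,Q^\circ(\la-\eta)} .
\]
For a real defect, let $\mc P_d=\wh{\mc V}(t_d)$ if it is a particle, and $\mc P_d=2\pi y'(t_d)/\wh{\mc V}'(t_d)$ if it is a hole. Define
\begin{gather*}
\mc C=\frac{[\La]\,[\Omega]}{\prod_{j,k}\sinh(\la_j-\om_k)}\prod_k\frac{\sin\pi y(\la_k)}{\pi\sqrt{x'(\la_k)y'(\om_k)}},\qquad
\mc Z=\frac{\mc C\,\prod_{d\ \rm real}\mc P_d}{\prod_k(-w_k^\circ)},\\
\mc W=\prod_{j,k}\bigg|\frac{\sinh^2(\la_j-\om_k+\eta)}{\sinh(\la_j-\la_k+\eta)\sinh(\om_j-\om_k+\eta)}\bigg|,\qquad
\wh{\mc X}=\frac{\prod_{d\ne d'}\Phi_{\mb{dd}'}(t_d-t_{d'})^{\eps_d\eps_{d'}}}{\prod_d|2\pi y'_{\mb d}(t_d)\sin r_d\zeta|},\\
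\mc Y=\prod_{d\ \rm real}|\wh{\mc V}(t_d-\eta)|^{-\eps_d}\prod_{d\ \text{not real}}\ \prod_k\frac{\Phi_{\mb{1d}}(\om_k-t_d)}{\Phi_{\mb{1d}}(\la_k-t_d)} .
\end{gather*}
The products in $\wh{\mc X}$ run over all defects. Write $\Ups^\circ$ as $\Omega$ plus the weighted defects, and regroup factors. This gives the identity
\[
\frac{|\Pi(\La)|\,\prod_k|w_k^\circ|^2}{\Pi^\circ\,\prod_k2\pi x'(\la_k)\,\prod_a2\pi|y'_{\mb a}(t_a)|}=\mc W\,\wh{\mc X}\,\mc Y^2\,\mc C^2\prod_{d\ \rm real}\mc P_d^2 .
\]
With \eqref{gaudin} and \eqref{det}, it follows that
\begin{equation}\label{fact}
\big|\langle\Ups|\sigma_1^\gamma|\La\rangle\big|=\frac{|\ee^{-\wh\Sigma}|\,(\mc W\wh{\mc X})^{1/2}\,\mc Y}{\det[1+K]}\;|\mc Z\det\ms B|\;\big(1+O(1/L)\big).
\end{equation}

I apply the $\varrho$-deformation to $\mc Z\det\ms B$ only. In $\ms B$, I deform $\la_k$, $V$, $\wh\Sigma$, $w_k^\circ$ and $1/\wh W(\eta/2)$. The differences $w_k-w_k^\circ$ and $\wh\varsigma-1/\wh W(\eta/2)$ keep their values at $\varrho=0$. Then $\det\ms B$ is holomorphic in $\varrho$. So is $\mc Z$, because its numerator and its denominator are both equal to
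\[
\prod_k\frac{\sin\pi y(\la_k)}{Q_\Omega(\la_k)}\prod_{d\ \rm real}Q_\La(t_d)^{-\eps_d}
\]
times a holomorphic function without zeros.

In Sections~6 and~7.1, $F$, $\wh F$ and $x$ denote the deformed functions, and $F$ is assumed generic. The estimates there are locally uniform in $\varrho$, $q$ and the $t_d$.

\section{Analysis of $\mc P_d$ and $\mc C$}

\subsection{The factors $\mc P_d$}

By Lemma~\ref{sum}, $\wh{\mc V}=\mc V\,(1+O(1/L))$ on compact sets away from $I_q+\ii\pi\Z$. Near the real axis one has the following. Put $\mc J(\la)=\int(F(t)-F(\la))\coth(t-\la)\,\dd t$.

\begin{lemma}\label{LV}
On a complex neighbourhood of any compact interval,
\[
\wh{\mc V}=\mc U\,\frac{\Gamma(y)\Gamma(x-N)}{\Gamma(x)\Gamma(y-N)},\qquad
\mc U(\la)=\ee^{\mc J(\la)}\Big[\frac{(p(\la)+p(q))\sinh(\la-q)}{(p(\la)-p(q))\sinh(\la+q)}\Big]^{F(\la)}\big(1+O(1/L)\big),
\]
with $\mc U$ holomorphic. This does not require $F$ to be generic.
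\end{lemma}

\begin{proof}
The ratio of Gamma functions is $\prod_k(y-k)/(x-k)$. With $\phi(t)=\sinh(\la-t)/(y(\la)-y(t))$, one therefore has
\[
\mc U(\la)=\prod_k\frac{\phi(\om_k)}{\phi(\la_k)}\;\prod_k\Big(1+\frac{\wh F(\la)-\wh F(\la_k)}{y(\la)-y(\la_k)}\Big).
\]
Apply Lemma~\ref{sum} to the first product, and treat the second as a Riemann sum. Up to $O(1/L)$,
\[
\ln\mc U(\la)=\int\Big\{F(t)\coth(t-\la)+\frac{F(\la)\,p'(t)}{p(\la)-p(t)}\Big\}\dd t ,
\]
which is the stated expression.
\end{proof}

For a hole with label $k$, the lemma and the reflection formula give
\[
\mc P_d=\pm\frac{2\sin\pi\wh F}{\mc U}\cdot\frac{\Gamma(k+\wh F)\,\Gamma(N+1-k-\wh F)}{\Gamma(k)\,\Gamma(N+1-k)},
\]
where $\wh F$ and $\mc U$ are evaluated at $t_d$. Use Stirling's formula and the identity
\begin{equation}\label{NL}
N\,\frac{p'(q)\sinh2q}{2p(q)}=\Lt .
\end{equation}
Up to a sign and a factor $1+O(1/L)$, one finds
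\begin{equation}\label{Pd}
\mc P_d=\begin{cases}\mc V(t_d)&\text{massive particle},\\[1mm]
2\sin\pi F(t_d)\;\exp\big(-\mathrm{p.v.}\!\int F(t)\coth(t-t_d)\,\dd t\big)&\text{massive hole},\\[1mm]
\ee^{\mc J(\ups q)}\,\Lt^{-\ups\wh F(t_d)}\;\Gamma(1+\ms p+\nu_\ups)/\ms p!&\text{particle at }\ups q,\\[1mm]
2\sin(\pi\nu_\ups)\,\ee^{-\mc J(\ups q)}\,\Lt^{\ups\wh F(t_d)}\;\Gamma(1+\ms h-\nu_\ups)/\ms h!&\text{hole at }\ups q.\end{cases}
\end{equation}

\subsection{The Cauchy product}

\begin{prop}\label{PC}
One has
\[
\mc C=\pm\,\ee^{\mc H_0/2}\prod_{\ups=\pm}G(1+\nu_\ups)\,(2\pi)^{-\nu_\ups/2}\,\Lt^{-\wh F(\wh q_\ups)^2/2}\;\big(1+O(1/L)\big).
\]
\end{prop}

\begin{proof}
Put $F_k=\wh F(\la_k)$, so that $y(\la_k)=k-F_k$. Replacing each $\sinh(\la-\la')$ by $y(\la)-y(\la')$ gives
\[
\mc C=\pm\,\ee^{\mc Q/2}\,\mc C_0\prod_k\Big(\frac{y'(\la_k)}{x'(\la_k)}\Big)^{1/2},\qquad
\mc C_0=\prod_{j<k}\Big(1-\frac{F_k-F_j}{k-j}\Big)\prod_k\frac{\Gamma(k)\,\Gamma(N+1-k)}{\Gamma(k-F_k)\,\Gamma(N+1-k+F_k)} .
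\]
Here $\mc Q$ is the double sum of $\ln[\sinh(\la-\la')/(y(\la)-y(\la'))]$ over $\Omega\cup\La$, with weight $+1$ on $\Omega$ and $-1$ on $\La$. Applying Lemma~\ref{sum} twice, and a Riemann sum, one finds up to $O(1/L)$
\begin{equation}\label{Q}
\mc Q=\iint F(t)F(t')\Big\{\frac1{\sinh^2(t-t')}-\frac{p'(t)p'(t')}{(p(t)-p(t'))^2}\Big\}\dd t\,\dd t',\qquad
\sum_k\ln\frac{y'(\la_k)}{x'(\la_k)}=-\nu_+-\nu_- .
\end{equation}

The quotients $(F_k-F_j)/(k-j)$ are $O(1/L)$. Expand the logarithm of the double product in $\mc C_0$ to second order. The linear term is exactly $-\sum_kF_k\{\psi(k)-\psi(N+1-k)\}$. With
\[
\Xi(k,\nu)=\ln\frac{\Gamma(k)}{\Gamma(k+\nu)}+\nu\psi(k),
\]
one obtains, up to $O(1/L)$,
\[
\ln\mc C_0=-\frac14\iint\frac{(F(t)-F(t'))^2\,p'(t)p'(t')}{(p(t)-p(t'))^2}\,\dd t\,\dd t'+\sum_k\Xi(k,-F_k)+\sum_k\Xi(k,F_{N+1-k}).
\]

Each of the two sums has the form $\sum_k\Xi(k,\nu(k/L))$, where $\nu(\cdot)$ is holomorphic and bounded near $[0,N/L]$. By genericity, $k+\nu(k/L)$ stays away from the poles of $\Gamma$. The expansions of $\Gamma$ and $G$ give
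\begin{gather*}
\Xi(k,\nu)=-\frac{\nu^2}{2k}+\frac{2\nu^3-3\nu^2}{12k^2}+O(k^{-3}),\\
\sum_{k=1}^N\Xi(k,\nu)=\ln G(1+\nu)-\frac{\nu^2}2\ln N+\frac\nu2\ln\frac{\ee}{2\pi}+O(1/N).
\end{gather*}
The first remainder is Lipschitz in $\nu$, with constant $O(k^{-3})$. Put $\nu_0=\nu(0)$. Then
\[
\sum_k\big\{\Xi(k,\nu(\tfrac kL))-\Xi(k,\nu_0)\big\}=-\int_0^{N/L}\frac{\nu(\beta)^2-\nu_0^2}{2\beta}\,\dd\beta+\frac{\nu'(0)\,\nu_0(\nu_0-1)}2\,\frac{\ln N}L+O(1/L).
\]
The total coefficient of $\ln N$ is thus $-\frac12\nu(\beta_*)^2+O(L^{-2})$, where $L\beta_*=\frac12(1-\nu_0)$. For the first sum, $\beta_*$ corresponds to the point where $x=\frac12(1+\wh F)$, up to $O(L^{-2})$. This point is $\wh q_-$. For the second sum it is $\wh q_+$, in the same way.

It remains to collect the constants. The factors $\ee^{\nu_\ups/2}$ cancel against the second part of \eqref{Q}. In $\mc Q$, write $2F(t)F(t')=F(t)^2+F(t')^2-(F(t)-F(t'))^2$. The integral over $t'$ of the braces in \eqref{Q} is $\sum_\ups j_\ups(t)$, where
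\[
j_\ups(t)=\frac{p'(t)}{p(q)-\ups p(t)}-\coth(q-\ups t),\qquad \int j_\ups\,\dd t=\ln\frac{2p(q)}{p'(q)\sinh2q}.
\]
The integral terms in $\ln\mc C$ therefore add up to $\frac12\mc H_0+\frac12\sum_\ups\nu_\ups^2\int j_\ups$. By \eqref{NL}, the last sum turns $N$ into $\Lt$.
\end{proof}

\section{Analysis of $\det\ms B$ and end of the proof}

\subsection{The determinant}

\begin{lemma}\label{Ldev}
At $\varrho=0$, whether or not $F$ is generic, $w_k-w_k^\circ$ and $\wh\varsigma-1/\wh W(\eta/2)$ are $O(\ee^{-\kappa L})$.
\end{lemma}

\begin{proof}
Take a circle about $\la_k$, of radius between $L^{-2}$ and $2L^{-2}$. Choose it at distance $cL^{-2}$ from the points of $\Ups^\circ$ and $\Ups^\circ\pm\eta$, and from the points where $y\in\Z$. On this circle,
\[
\frac{\tau_\Ups}{\vp_+}=\frac{Q_\Ups(\la-\eta)}{Q_\Ups(\la)}\,\big(1+\mf a(\la)\big).
\]
Replacing $\Ups$ by $\Ups^\circ$ changes the quotient and $\mf a$ by factors $1+O(\ee^{-\kappa L})$. The function $\mf a^\circ$ is bounded there. By Lemma~\ref{LV}, the quotient times $Q_\La'(\la_k)/Q_\La(\la_k-\eta)$ is polynomially bounded. Both $\tau_\Ups/\vp_+$ and the first quotient in \eqref{wo} are holomorphic in the disc. The maximum principle gives the first estimate.

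Use a similar circle about $\eta/2$. The term of $\tau_\Ups/\vp_+$ which contains $\vp_-$ is $O((CL^{-2})^L)$ there. The function $Q^\circ(\la-\eta)/Q^\circ(\la)$ is holomorphic and bounded in the disc, because no end link is near $0$. The second estimate follows in the same way.
\end{proof}

\begin{prop}\label{PB}
For generic $F$, one has $\det\ms B\big/\prod_k(-w_k^\circ)=\mc B+O(1/L)$.
\end{prop}

\begin{proof}
By Lemma~\ref{LV} and the reflection formula,
\[
\wh{\mc V}=\wh{\mc V}_+\,\frac{1-\ee^{2\pi\ii y}}{1-\ee^{2\pi\ii x}},\qquad
\wh{\mc V}_+=\mc U\,\ee^{\ii\pi\wh F}\,\frac{\Gamma(y)\Gamma(N+1-y)}{\Gamma(x)\Gamma(N+1-x)} .
\]
Put $\wh W_+=\wh W\,\wh{\mc V}_+/\wh{\mc V}$. Then
\begin{equation}\label{split}
\frac{\wh W}{1-\ee^{-2\pi\ii\wh F}}=\frac{\wh W_+}{1-\ee^{-2\pi\ii\wh F}}+\frac{\wh W_+}{\ee^{-2\pi\ii x}-1} .
\end{equation}
By \eqref{wo}, the last term has residue $1/w_k^\circ$ at $\la_k$.

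By genericity, $y(\la_k)$ and $N+1-y(\la_k)$ stay away from the poles of $\Gamma$, and $\la_k$ stays at distance $c/L$ from the holes. So $1/w_k^\circ$ is polynomially bounded. By Lemma~\ref{Ldev}, $1/w_k=1/w_k^\circ+O(\ee^{-\kappa L})$ and $\prod w_k/w_k^\circ=1+O(\ee^{-\kappa L})$.

The ratio $\det\ms B/\prod(-w_k)$ is the series \eqref{B}, with the finite-volume functions $u,u_0,v$ and with $\mc M[f]$ replaced by $\sum_kf(\la_k)/w_k$. These functions are holomorphic near $I_q$. By Lemmas~\ref{sum} and~\ref{Ldev}, they differ from their limits by $O(1/L)$.

Draw small disjoint circles $\Gamma_z$ inside $\Gamma_q$ about the zeros $z$ of $1-\ee^{-2\pi\ii F}$. Their discs avoid $\pm q$ and the holes. For large $L$, they contain all the zeros of $1-\ee^{-2\pi\ii\wh F}$ inside $\Gamma_q$. The only poles of $\wh W$ inside $\Gamma_q$ are the $\la_k$, and $\wh W_+$ is holomorphic in the discs. So \eqref{split} and the residue theorem give the exact formula
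\[
\sum_k\frac{f(\la_k)}{w_k^\circ}=\oint_{\Gamma_q}\frac{\wh Wf}{1-\ee^{-2\pi\ii\wh F}}\frac{\dd\la}{2\pi\ii}-\sum_z\oint_{\Gamma_z}\frac{\wh W_+f}{1-\ee^{-2\pi\ii\wh F}}\frac{\dd\la}{2\pi\ii}.
\]
On $\Gamma_q$, $\wh W=W+O(1/L)$. On the discs, Stirling's formula shows that $\wh W_+$ is within $O(1/L)$ of a holomorphic limit. This limit is $W_+$, since $\wh W_+/\wh W\to1$ in the upper half-plane. The measures in the two series thus differ by $O(1/L)$ in total variation, and the claim follows.
\end{proof}

\subsection{Proof of Theorems \ref{T2} and \ref{T3}}

Let $\wh\Delta(\varrho)$ be the $\varrho$-deformation of $\wh\Delta$. The function
\[
\mc S_L(\varrho)=\Lt^{\frac12(\wh\Delta(\varrho)-\ell_+^2-\ell_-^2)}\;\mc Z\det\ms B
\]
is holomorphic for $|\varrho|\le1$. Suppose that $F+\varrho$ is generic. By \eqref{Pd} and Propositions~\ref{PC} and~\ref{PB}, all powers of $\Lt$ cancel. With a suitable choice of its sign,
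\begin{equation}\label{SL}
\mc S_L(\varrho)=\mc S(\varrho)+O(1/L).
\end{equation}
Here $\mc S(\varrho)$ is the product of the explicit factors in those three results. It depends only on $F+\varrho$, $q$, the massive $t_d$ and the discrete data.

Fix these data, and a circle $|\varrho|=\varrho_0<1$ on which $F+\varrho$ is generic. Every small enough circle has this property. Choose volumes and labels whose data converge to the fixed ones. By \eqref{SL}, the corresponding functions $\mc S_L$ converge uniformly on the circle, and hence inside it. So $\mc S$ extends holomorphically to the disc.

The same circle works for all nearby data. The maximum principle, applied to $\mc S_L-\mc S$, gives \eqref{SL} at $\varrho=0$ for these data. The data range over a compact set, so the estimate is uniform and $\mc S(0)$ is bounded.

It remains to evaluate the other factors of \eqref{fact}. By Lemma~\ref{sum}, $\wh\Sigma=\Sigma+O(1/L)$ and $\mc W=\ee^{\mc H_1}(1+O(1/L))$. By the same lemma, $\mc Y$ combines with the exponentials in \eqref{Pd} into $\prod_{d\in\mf X}\ee^{\eps_d\aleph_d}$, up to a factor $1+O(1/L)$.

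Two massless defects at the same edge have
\[
\Phi_{\mb{11}}(t_d-t_{d'})=\frac{2\pi|k_d-k_{d'}|}{L\,p'(q)\sin\zeta}\,\big(1+O(1/L)\big).
\]
If there are $n_\ups$ defects at $\ups q$, then $\sum_{d\ne d'\in\ups}\eps_d\eps_{d'}=\ell_\ups^2-n_\ups$. Hence
\[
\wh{\mc X}=\mc X\,\prod_{\ups=\pm}\bigg\{(2\pi)^{-n_\ups}\Big(\frac{\sinh2q}{\Lt\sin\zeta}\Big)^{\ell_\ups^2}\prod_{d\ne d'\in\ups}|k_d-k_{d'}|^{\eps_d\eps_{d'}}\bigg\}\,\big(1+O(1/L)\big).
\]
Insert all this into \eqref{fact}, and use Proposition~\ref{Pexp} for $\wh\Delta(0)$. One obtains \eqref{main} with the amplitude \eqref{amp}. Finally, $\mc A^\gamma[F+\varrho]$ is $\mc S(\varrho)$ times an entire function of $\varrho$, so it is holomorphic at $\varrho=0$. \qed

\subsection{Sharpness, and the crossover regime}\label{sSharp}

Take $\gamma=z$, a hole with label $1$, and a particle with label $N+2$. Let $Z$ be the dressed charge, $(1+K)Z=1$. Then $F=Z-1$, $\vartheta_\pm=\pm Z(q)$ and $\mf h_+-\mf h_-=1$. So
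\[
\Delta_0=2Z(q)^2,\qquad \Delta_1=-\frac{8\pi\,Z(q)\,R(q,-q)}{p'(q)} .
\]
At $\zeta=\pi/2$, the Jordan--Wigner transformation gives the form factor $2/L$ in modulus, so $\mc A^z\ne0$. For $\zeta$ near $\pi/2$, the proof above shows that $\mc A^z$ is the mean of $\mc A^z[F+\varrho]$ over $|\varrho|=1/4$. It is therefore continuous in $\zeta$. Since $R(q,-q)\ne0$ for $\zeta\ne\pi/2$, one has $\Delta_1\mc A^z\ne0$ for all $\zeta\ne\pi/2$ close to $\pi/2$. The term of relative order $\ln L/L$ is thus really present.

Condition (C) was used only to simplify the exponent, the factors $\mc P_d$ and $\wh{\mc X}$. Without it, let $\mf X$ be the list of all defects. Suppose that $F$ stays away from the integers at $\pm q$ and at all holes. Then \eqref{fact}, Lemma~\ref{LV} and Propositions~\ref{PC} and~\ref{PB} still hold, with errors $O(1/L)$. They describe the form factor for particles and holes at any distance from the Fermi points.

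\section{Conclusion}

For states with finitely many defects, the large-volume behaviour of the form factors in a magnetic field now holds without assumptions on the Bethe roots, and the order of the first correction is known. A string may sit on top of a real root, on top of a string of another length, or at the origin.

Some questions remain open. Condition (B) excludes, at roots of unity, the collision of complementary strings. Such a pair forms an exact complete string \cite{FM}, and $\Phi_{\mb{ab}}$ has a pole there, in the formula of \cite{K17} as well. I have not proved that the states constructed here exhaust the states of finite energy. Nor have I treated a number of defects growing with $L$, or the case $h=0$.

\appendix
\section{The case $M=N-1$}

Put $\nabla f=\vp_+f(\cdot-\eta/2)-\vp_-f(\cdot+\eta/2)$.

\begin{lemma}\label{LKM}
Let $\Ups$ be a regular solution with $M$ roots, and let $|Z|=n$. For generic $\beta$,
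\[
\langle\nabla\rangle^\beta_{\Ups\cup Z}=\pm\prod_\mu\vp_+(\mu)\ee^{\beta\mu}\cdot\langle\mc D_\Ups\rangle^\beta_Z\cdot
\frac{\prod_{i=1}^M2\sinh\big((n-M+2i-1-\beta)\eta/2\big)}{\prod_{i=1}^n2\sinh\big((M-n+2i-1-\beta)\eta/2\big)} .
\]
\end{lemma}

\begin{proof}
By continuity, I may assume that all the points are distinct. Let
\[
f^\sharp(\la)=f(\la-\tfrac\eta2)\,Q_\Ups(\la+\tfrac\eta2)-f(\la+\tfrac\eta2)\,Q_\Ups(\la-\tfrac\eta2).
\]
Then $\nabla f^\sharp=Q_\Ups\,\mc D_\Ups f$. For $f=\ee^{m\la}$, the leading term of $f^\sharp$ is
\[
2^{1-M}\,\ee^{-\sum\mu}\,\sinh\big((M-m)\eta/2\big)\,\ee^{(m+M)\la}.
\]
As a basis of $\ee^{\beta\la}\mc T_{M+n-1}$, take its $M$ lowest exponentials, together with $f^\sharp$ for the $n$ exponentials $f$ of $\ee^{\beta\la}\mc T_{n-1}$. The change of basis is triangular. The matrix of $\nabla$ is block triangular, since $Q_\Ups$ vanishes on $\Ups$. Hence
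\[
\langle\nabla\rangle^\beta_{\Ups\cup Z}=\pm\,\ee^{n\sum\mu}\;\frac{\langle\nabla\rangle_\Ups^{\beta-n}\;\langle\mc D_\Ups\rangle^\beta_Z}{\prod_{i=1}^n2\sinh\big((M-n+2i-1-\beta)\eta/2\big)} .
\]

Put $\beta'=\beta-n$. Expand $\langle\nabla\rangle^{\beta'}_\Ups$ over the set $I$ of rows in which $\vp_-$ is chosen, and use the Bethe equations. The result is $\prod_\mu\vp_+(\mu)\ee^{\beta'\mu}$ times
\[
\sum_I(-1)^{|I|}\,\ee^{\beta'(2|I|-M)\eta/2}\prod_{i\in I,\,j\notin I}\frac{\sinh(\mu_i-\mu_j-\eta)}{\sinh(\mu_i-\mu_j)} .
\]
By the same expansion, this sum is the determinant of $f\mapsto f(\cdot+\eta/2)-f(\cdot-\eta/2)$ on $\ee^{-\beta'\la}\mc T_{M-1}$. This operator is diagonal on exponentials, and its determinant is the numerator in the lemma.
\end{proof}

I now prove \eqref{claim} for $s=2$. By adjunction, it suffices to compute
\[
\mc F=\langle0|\prod_\La C\;B(\tfrac\eta2)\prod_\Ups B|0\rangle .
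\]
Apply the lemma to $\La\cup\Ups\cup\{\eta/2\}$ in two ways, and let $\beta\to1$.

Reduce first by $\La$. The two products in the lemma cancel. The Bethe equations give $\prod\vp_+(\la_k)=\prod\vp_-(\la_k)$. By \eqref{Sl}, the result is $\pm\ee^{2\sum\la_k}\mc F$.

Reduce next by $\Ups$. Now $n=M+2$, and the quotient of products is $1/[4\sinh(\frac{\beta+1}2\eta)\sinh(\frac{\beta-1}2\eta)]$. Therefore
\[
\ee^{2\sum\la_k}\,\mc F=\pm\frac{\prod_\mu\vp_+(\mu)\ee^{\mu}}{2\eta\sinh\eta}\;\partial_\beta\langle\mc D_\Ups\rangle^\beta_X\Big|_{\beta=1}.
\]
Use the basis $f_1,\dots,f_N,Q_\Ups$ of $\ee^\la\mc T_N$, multiplied by $\ee^{(\beta-1)\la}$. The $f_j$ span the functions without a term $\ee^{(1-N)\la}$. Comparing this term in $Q_\Ups$ and in $\ee^\la Q_\La$ shows that the basis has determinant $\pm2\ee^{\eta/2+\wh\Sigma}[\La][X]$ on $X$ at $\beta=1$.

The last column of the determinant of $\mc D_\Ups$ vanishes at $\beta=1$. Its derivative there is
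\[
\mc D_\Ups(\la Q_\Ups)=-\eta\,\big(\vp_+Q_\Ups(\cdot-\eta)-\vp_-Q_\Ups(\cdot+\eta)\big).
\]
Hence
\[
\mc F=\pm\prod_\mu\vp_+(\mu)\;\frac{\det_X\big[\mc D_\Ups f_1,\dots,\mc D_\Ups f_N,\ \vp_+Q_\Ups(\cdot-\eta)-\vp_-Q_\Ups(\cdot+\eta)\big]}{4\sinh\eta\;[\La]\,[X]} .
\]
This is \eqref{claim}, since $\prod\vp_+(\mu)=\prod\vp_-(\mu)$.

\end{document}
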